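# On the Weight of Euclidean $(1+\varepsilon)$-Banyans

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(1+\varepsilon)$-banyan for a finite set $S\subset\mathbb R^d$ is a geometric graph that contains a $(1+\varepsilon)$-approximate Steiner minimal tree for every subset of $S$. Rao and Smith (STOC 1998) introduced banyans and showed that they can have constant lightness when $d$ and $\varepsilon$ are constant. The dependence on $\varepsilon$ has remained open. Known constructions have lightness $\varepsilon^{-O(d)}$, while the lower bound $\Omega(\varepsilon^{-d/2})$ is inherited from Steiner spanners.

We determine the exponent in every dimension $d\ge2$. Some point sets require lightness $\Omega(\varepsilon^{1-d})$, and every point set has a $(1+\varepsilon)$-banyan of lightness $\tilde O(\varepsilon^{1-d})$. The upper bound depends neither on the number of points nor on their spread. We also show that a banyan may need $\Omega(\varepsilon^{1-d+\eta})$ edges per point, for every constant $\eta>0$.

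## 1 Introduction

A *geometric graph* has finitely many vertices in $\mathbb R^d$, and its edges are line segments weighted by length. A *Steiner minimal tree* $\mathrm{SMT}(A)$ of a finite set $A$ is a connected geometric graph of minimum weight whose vertex set contains $A$. A geometric graph $G$ is a *$(1+\varepsilon)$-banyan* for $S$ if every $A\subseteq S$ lies in a connected subgraph of $G$ of weight at most $1+\varepsilon$ times that of $\mathrm{SMT}(A)$. If this is required only for $|A|=2$, then $G$ is a *Steiner $(1+\varepsilon)$-spanner*. The *lightness* of $G$ is its weight divided by the weight of a minimum spanning tree $\mathrm{MST}(S)$. Its *sparsity* is its number of edges divided by $|S|$.

**Banyans.** Rao and Smith [16] introduced banyans to obtain a fast approximation scheme for the Euclidean Steiner tree problem. A banyan replaces the continuum of possible Steiner points by one light graph. It also contains a near-optimal Steiner forest for any set of demands, since each component of an optimal forest is a Steiner minimal tree. Bartal and Gottlieb [2] used light graphs of this kind for Steiner trees and forests in doubling metrics. Kisfaludi-Bak, Odak, Singh, and van Wordragen [11] used banyans in hyperbolic space. For $\mathbb R^d$, the known constructions give lightness $\varepsilon^{-O(d)}$, with an unspecified constant in the exponent.

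**Dependence on $\varepsilon$ for constant dimension $d$.** Much more is known for spanners. Le and Solomon [12] proved that the optimal lightness without Steiner points is $\tilde\Theta(\varepsilon^{-d})$, and that Steiner points allow sparsity $\tilde O(\varepsilon^{(1-d)/2})$. Steiner spanners of lightness $O(\varepsilon^{-1})$ exist in the plane [4], and of lightness $\tilde O(\varepsilon^{-(d+1)/2})$ for $d\ge3$ [13]. Bhore and Tóth [3] proved lower bounds of $\Omega(\varepsilon^{-d/2})$ for their lightness and $\Omega(\varepsilon^{(1-d)/2})$ for their sparsity. These bounds apply to banyans as well, and we know of no stronger ones.

**Our Contributions.** We show that the optimal lightness of a banyan is $\varepsilon^{1-d}$, up to a polylogarithmic factor. The lower bound is proved in Section 3.

**Theorem 1.** *Let $d\ge2$ and $q\ge1$ be fixed integers. For every sufficiently small $\varepsilon>0$, there is a set $S$ of $O(\varepsilon^{-1/(2q)})$ points in $\mathbb R^d$ for which every $(1+\varepsilon)$-banyan has lightness $\Omega(\varepsilon^{1-d})$ and $\Omega(\varepsilon^{1-d})$ edges.*

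Thus banyans are polynomially denser than Steiner spanners for all $d\ge2$, and polynomially heavier for all $d\ge4$. The points of $S$ lie on a constant number of segments. Moving terminals along these segments makes one edge of a Steiner minimal tree sweep an open subset of the $(2d-2)$-dimensional space of lines. A banyan must follow each of these lines with precision $O(\sqrt\varepsilon)$.

The matching construction is given in Section 4.

**Theorem 2.** *Let $d\ge2$ be fixed. For every $\varepsilon\in(0,\frac12)$, every finite set in $\mathbb R^d$ has a $(1+\varepsilon)$-banyan of lightness $\tilde O(\varepsilon^{1-d})$.*

The difficulty is to avoid paying once for every distance scale. We add edges only where $\mathrm{MST}(S)$ is far from a line, and show that Steiner minimal trees have few Steiner points elsewhere. The idea of placing Steiner points only where the input has excess length also appears in [2].

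## 2 Preliminaries

Constants may depend on $d$, and in Section 3 also on $q$. The notation $\tilde O$ hides a power of $\log(1/\varepsilon)$. We write $\|\cdot\|$ for the length of a vector or a segment, and for the weight of a graph or of a part of one. The closed ball with center $x$ and radius $t$ is $B(x,t)$. A number is *dyadic* if it is an integer power of $2$.

If $y\ne0$ and $u=y/\|y\|$, then $2\|y\|\,\|y+z\|\le\|y\|^2+\|y+z\|^2$ gives
$$\|y+z\|\le\|y\|+\langle u,z\rangle+\frac{\|z\|^2}{2\|y\|}.\tag{1}$$

**Lemma 3** (Bhore and Tóth [3]). *Let $0<\eta\le\frac14$, and let $P$ be a polygonal $ab$-path of weight at most $(1+\eta)\|ab\|$. Then $P$ lies within distance $O(\sqrt\eta\,\|ab\|)$ of $ab$. The edges of $P$ that make an angle of at most $2\sqrt\eta$ with $ab$ have total weight at least $\|ab\|/2$.*

**Steiner Minimal Trees.** Let $T=\mathrm{SMT}(A)$. The points of $A$ are its *terminals*, and its other vertices are *Steiner points*. Each Steiner point lies in the convex hull of $A$ and has degree three. The unit vectors along its edges sum to zero, so they are coplanar and meet at $120^\circ$ [9]. Put
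$$\rho(x)=\mathrm{dist}(x,A),\qquad T[a,b]=\{x\in T:a\le\rho(x)\le b\}.$$

The first half of the next proof bounds the number of Steiner points away from the terminals. Bounds of this kind are known; see [6].

**Lemma 4.** *There is a constant $c\in(0,\frac12]$ such that every edge incident to a Steiner point $v$ has length at least $c\rho(v)$.*

*Proof.* Write $\rho=\rho(v)$. For $0<t<\rho$, let $Y(t)=\|T\cap B(v,t)\|$ and $k(t)=|T\cap\partial B(v,t)|$. Then $Y'(t)\ge k(t)$ almost everywhere. By Few's bound [8], the $k(t)$ points on the sphere have a spanning tree of weight $O(\rho\,k(t)^{1-1/d})$. By minimality of $T$, this also bounds $Y(t)$. Hence $Y'\ge(Y/(C\rho))^{d/(d-1)}$ for a constant $C$.

Integrating the derivative of $Y^{-1/(d-1)}$ over $(\rho/2,\rho)$ yields $Y(\rho/2)=O(\rho)$. So $k(t)=O(1)$ for some $t\in[\rho/4,\rho/2]$. The forest $T\cap B(v,t)$ has all its leaves on the sphere. Consequently $B(v,\rho/4)$ contains at most $K=O(1)$ Steiner points.

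Let $\mu$ be a large constant, put $c=(1+\mu)^{-K}/4$, and suppose that $\|vw\|<c\rho$ for an edge $vw$. Start with the subtree $U=vw$. While some edge leaving $U$ is shorter than $\mu\|U\|$, add it to $U$. During the first $K$ steps $U$ stays in $B(v,\rho/4)$, so the process stops within $K$ steps.

At the end, all vertices of $U$ are Steiner points, and at least four edges leave $U$. Each has length at least $t=\mu\|U\|$. Among any four unit vectors, two have inner product at least $-1/3$. Choose two such edges, leaving $x_1,x_2\in U$ in directions $u_1,u_2$.

The angle between $u_1$ and $u_2$ is less than $110^\circ$. So $x_1$, $x_1+tu_1$, and $x_1+tu_2$ can be connected with length at most $(2-c')t$, for an absolute constant $c'>0$. Delete the initial parts of length $t$ of the two edges. Insert this connection and the segment from $x_1+tu_2$ to $x_2+tu_2$. We save at least $(c'\mu-1)\|U\|$, a contradiction for $\mu>1/c'$. ∎

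Charge each Steiner point $v$ with $r\le\rho(v)<2r$ to the initial part of length $cr$ of one of its edges. This gives
$$r\cdot|\{v: r\le\rho(v)<2r\}|=O(\|T[r/2,3r]\|).\tag{2}$$

**Light Spanners.** We use the following results as black boxes.

**Lemma 5.** *Every finite set in $\mathbb R^d$ has a $2$-spanner of lightness $O(1)$ [7]. It has a Steiner $(1+\varepsilon)$-spanner of lightness $O(\varepsilon^{-1})$ if $d=2$ [4], and of lightness $\tilde O(\varepsilon^{-(d+1)/2})$ if $d\ge3$ [13].*

**Flatness.** Let $\Gamma$ be the union of the edges of $\mathrm{MST}(S)$. The *width* of a set $D$ is the least $w$ such that $\Gamma\cap D$ lies within distance $w$ of some line. Width is monotone under inclusion. Let $\omega(x,t)$ be the width of $B(x,t)$.

For a cube $Q$ of the standard dyadic grids, let $\ell(Q)$ be its side length. Let $3Q$ be the concentric closed cube of side $3\ell(Q)$, and let $w(Q)$ be the width of $3Q$. We write $Q(x,R)$ for the dyadic cube of side $R$ that contains $x$. Note that $B(x,R)\subseteq3Q(x,R)$. The analyst's traveling salesman theorem, applied to the connected set $\Gamma$, gives the following bound.

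**Lemma 6** (Jones [10], Okikiolu [14]). *Summing over all dyadic cubes, $\sum_Q w(Q)^2/\ell(Q)=O(\|\Gamma\|)$.*

## 3 Lower Bounds

We first construct a Steiner minimal tree of constant size, one of whose edges can be steered by the terminals. We then discretize the motion of the terminals.

**Rigid Point Sets.** A *full topology* on $k$ labeled terminals is a tree whose leaves are the terminals and whose inner vertices have degree three. Given terminal positions $a\in(\mathbb R^d)^k$, a *realization* places the inner vertices at points $x$; edges of length zero are allowed. Let $L_\tau(a,x)$ be its weight, which is convex in $x$. The minimum $L_\tau(a)=\min_xL_\tau(a,x)$ is continuous in $a$.

Every connected graph that contains the terminals contains a minimal subtree that spans them. Straightening the paths between its terminals and branch points gives a realization of some full topology.

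A realization is *balanced* if all edges have positive length and the unit vectors along the edges at each inner vertex sum to zero. Let $P_f$ be the orthogonal projection onto the orthogonal complement of an edge $f$. For assignments $\xi,\zeta$ of vectors to the vertices, define
$$E(\xi,\zeta)=\sum_{f=yz}\frac{\langle P_f(\xi_z-\xi_y),P_f(\zeta_z-\zeta_y)\rangle}{\|f\|}.$$
On assignments that vanish at the leaves, $E$ is the Hessian of $L_\tau(a,\cdot)$.

**Lemma 7.** *At a balanced realization this Hessian is positive definite. In particular, the realization is the unique minimizer of $L_\tau(a,\cdot)$.*

*Proof.* Suppose that $\xi$ vanishes at the leaves and $E(\xi,\xi)=0$. If $\xi$ vanishes at two neighbors of an inner vertex $y$, then $\xi_y$ is parallel to two nonparallel edges, so $\xi_y=0$. Induction from the leaves gives $\xi=0$. A balanced realization is a critical point, so the last claim follows from convexity. ∎

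Call $a$ *rigid* if some topology $\tau$ has a balanced realization and $L_\sigma(a)>L_\tau(a)$ for all $\sigma\ne\tau$. This realization is then the unique Steiner minimal tree. Repeatedly splitting a leaf is a known way to produce unique Steiner minimal trees in the plane [5, 15]. We need the freedom to choose the plane of each split.

**Lemma 8.** *Let $a$ be rigid, with tree $T$. Let $p$ be a leaf whose edge arrives in unit direction $u$, and let $n\perp u$ be a unit vector. Replace $p$ by the two terminals $p_\pm=p+\eta(u\pm\sqrt3\,n)/2$. For small $\eta>0$ the new set is rigid, with tree $T\cup pp_+\cup pp_-$.*

*Proof.* The new tree is balanced and has weight $\|T\|+2\eta$. Let $\tau^+$ be its topology. By continuity, it suffices to show that $L_\sigma>\|T\|$ at $\eta=0$, for every $\sigma\ne\tau^+$.

Suppose first that $p_+$ and $p_-$ have a common neighbor in $\sigma$. Merging these three vertices into the leaf $p$ gives a topology $\sigma'\ne\tau$. The triangle inequality yields $L_\sigma\ge L_{\sigma'}(a)>\|T\|$.

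Otherwise the path from $p_+$ to $p_-$ contains an edge between two inner vertices. Delete this edge from an optimal realization of $\sigma$. Each of the two remaining trees contains a copy of $p$ and another terminal. Glue them at $p$ and suppress the vertices of degree two. The result is a realization of a full topology on $a$ in which the edge at $p$ has length zero. It differs from $T$, so its weight exceeds $\|T\|$. ∎

**Steering an Edge.** Put $D=2d-2$. Let $e=vw$ be an edge between two inner vertices of the tree of a rigid set $a$. We describe a line near $e$ by its intersections with the hyperplanes through $v$ and $w$ orthogonal to $e$. This identifies such lines with points of $e^\perp\times e^\perp\cong\mathbb R^D$.

By Lemma 7 and the implicit function theorem, terminal positions $a'$ near $a$ are rigid, and their trees depend smoothly on $a'$. Let $\Phi(a')\in\mathbb R^D$ be the supporting line of the edge that corresponds to $e$.

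**Lemma 9.** *There is a rigid set $a$, with an edge $e$ as above and $q$ disjoint groups of $D$ leaves, with the following property. One can assign a direction to each of these leaves so that, in every group, the derivatives of $\Phi$ in the $D$ assigned directions form a basis of $\mathbb R^D$.*

*Proof.* Choose $s$ with $2^s\ge qD$. Start with a unit segment $e=vw$. Apply Lemma 8 repeatedly until both $v$ and $w$ are roots of complete binary trees of depth $1+(d-1)s$. When splitting a leaf, choose $n$ orthogonal to the last $d-1$ edges on the path from $e$ to that leaf, or to all of them if there are fewer. By induction, any $d$ consecutive edges on a downward path have linearly independent directions.

Let $\alpha=(\alpha_p)$ be a velocity of the leaves, and let $\xi$ be the induced velocity of all vertices. The derivative of $\Phi$ is $\Phi'\alpha=(P_e\xi_v,P_e\xi_w)$. Differentiating the balance conditions shows that $E(\zeta,\xi)=0$ for every $\zeta$ that vanishes at the leaves.

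Fix a nonzero $\varphi=(\varphi_v,\varphi_w)\in e^\perp\times e^\perp$. By Lemma 7, there is a nonzero $\zeta$, vanishing at the leaves, such that
$$E(\zeta,\zeta')=\langle\varphi_v,\zeta'_v\rangle+\langle\varphi_w,\zeta'_w\rangle$$
for all $\zeta'$ that vanish at the leaves. For an edge $f\ne e$ from a parent $y$ to a child $z$, define its *force* as $F_f=P_f(\zeta_z-\zeta_y)/\|f\|$. The force is orthogonal to $f$. At every inner vertex other than $v$ and $w$, the force of the parent edge is the sum of the forces of the two child edges.

Write $F_p$ for the force of the edge at a leaf $p$. Collecting the terms of $E(\zeta,\xi)=0$ by vertices gives
$$\langle\varphi,\Phi'\alpha\rangle=-\sum_p\langle F_p,\alpha_p\rangle.\tag{3}$$

We claim that $F_p\ne0$ for at least $2^s$ leaves. Let $g$ be a child edge at $y\in\{v,w\}$. Summing over $g$ and all edges below it, the terms at the other vertices cancel, and we get
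$$\sum_f\|f\|\,\|F_f\|^2=-\langle F_g,\zeta_y\rangle.$$
If all four such edges $g$ had zero force, then all forces would vanish. The induction in Lemma 7 would then give $\zeta=0$. So one of them has nonzero force.

An edge with nonzero force that does not end in a leaf has a child edge with nonzero force. If it has only one, the two forces are equal. A nonzero vector cannot be orthogonal to $d$ consecutive edges. Hence the number of edges with nonzero force at least doubles every $d-1$ levels, and the claim follows.

We now select the leaves one at a time. Suppose that the derivatives chosen for the current group do not yet span $\mathbb R^D$. Take $\varphi\ne0$ orthogonal to all of them. By the claim, some unused leaf $p$ has $F_p\ne0$. By (3), moving $p$ in direction $F_p$ gives a derivative outside their span. ∎

*Proof of Theorem 1.* Take the rigid set of Lemma 9, with topology $\tau$. For $t=(t_1,\dots,t_q)\in(\mathbb R^D)^q$, let $a(t)$ be obtained by moving the leaves of group $j$ in their assigned directions by the coordinates of $t_j$. Write $x(t)$ for the balanced realization, and $\Phi(t)$ for $\Phi(a(t))$.

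There are constants $\theta,\gamma>0$ and $K\ge1$ such that the following hold whenever $\|t\|_\infty,\|t'\|_\infty\le\theta$.

1. We have $L_\sigma(a(t))\ge L_\tau(a(t))+\gamma$ for all $\sigma\ne\tau$, and the edge $e$ has length between $\frac12$ and $2$.
2. The Hessian of $L_\tau(a(t),\cdot)$ has all eigenvalues at least $\gamma$ within distance $\gamma$ of $x(t)$.
3. If $t_i=t_i'$ for all $i<j$, then
$$\|\Phi(t)-\Phi(t')\|\ge K^{-1}\|t_j-t_j'\|_\infty-K\sum_{i>j}\|t_i-t_i'\|_\infty.$$

The first two properties follow from continuity and Lemma 7. The third holds because $\Phi$ is smooth and its derivative in $t_j$ is invertible at $0$.

Let $N$ be a positive integer, and put $s_j=\theta(2qK^2N)^{-j}$. Let $t_j$ range over $s_j\cdot\{0,\dots,N-1\}^D$. This gives $N^{qD}$ parameter vectors. Apply property 3 at the first group where two of them differ. It shows that their lines are at distance at least $s_q/(2K)=\Omega(N^{-q})$.

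Let $S$ be the union of the sets $a(t)$. It consists of $O(N)$ points on $O(1)$ segments in a bounded region, so $\|\mathrm{MST}(S)\|=O(1)$.

Let $G$ be a $(1+\varepsilon)$-banyan for $S$, and fix $t$. Take a minimal tree in $G$ that spans $a(t)$ and has weight at most $(1+\varepsilon)L_\tau(a(t))$. Straighten it to a realization $x'$. For small $\varepsilon$, its topology is $\tau$ by property 1. By property 2 and convexity, $\|x'-x(t)\|=O(\sqrt\varepsilon)$.

Straightening saves only $O(\varepsilon)$ in total. So the path of $G$ that corresponds to $e$ joins two points $v',w'$ and has weight at most $\|v'w'\|+O(\varepsilon)$. By Lemma 3, it contains a set $E(t)$ of edges, of total weight $\Omega(1)$, whose supporting lines are within $O(\sqrt\varepsilon)$ of $\Phi(t)$.

As in the spanner lower bound of [3], we finish by showing that these sets are disjoint. Choose $N=\lfloor c_0\varepsilon^{-1/(2q)}\rfloor$ for a small constant $c_0>0$. The lines $\Phi(t)$ are then so far apart that no edge belongs to two sets $E(t)$. Therefore both the weight of $G$ and its number of edges are $\Omega(N^{qD})=\Omega(\varepsilon^{1-d})$. ∎

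**Remark 10.** Placing translates of $S$ in a row, a large constant distance apart, gives arbitrarily large sets with the same lightness and sparsity bounds. The weight bound also holds if trees may branch at crossings or at interior points of edges, since subdividing edges does not change the weight.

## 4 Upper Bound

We may assume that $\varepsilon$ is smaller than a suitable constant. Let $\delta=\Theta(\varepsilon/\log^3(1/\varepsilon))$ be dyadic, and put $\lambda=\log_2(1/\delta)$. Fix one Steiner minimal tree $T_A$ for each $A\subseteq S$ with $|A|\ge2$.

**Routes.** We replace each edge of $T_A$ by a walk, with an error that depends on a scale assigned to the edge.

**Definition 11.** Let $X$ be a set of vertices of a geometric graph $G$. A *route at scale $R$* for a segment $uv$ is a walk in $G$ of weight at most $(1+\varepsilon)\|uv\|+O(\lambda\delta R)$. Its ends belong to $X$ and lie within distance $O(\delta R)$ of $u$ and $v$, respectively.

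The theorem reduces to the following statement.

**Lemma 12.** *There is a geometric graph $G$ of weight $\tilde O(\varepsilon^{1-d})\|\Gamma\|$, and a set $X\supseteq S$ of its vertices, with two properties.*

*(i) Any $x,y\in X$ are joined in $G$ by a path of weight at most $2\|xy\|$.*

*(ii) For every $A$, each edge $e$ of $T_A$ has a route at some scale $R(e)$, where $\sum_eR(e)=O(\lambda^2)\|T_A\|$.*

*Proof of Theorem 2.* Fix $A$. For each vertex $v$ of $T_A$, let $\hat v$ be a point of $X$ nearest to $v$. Thus $\hat v=v$ for $v\in A$. If $e=uv$ is an edge, its route shows that $\|u\hat u\|$ and $\|v\hat v\|$ are $O(\delta R(e))$. By (i), the route extends to a walk from $\hat u$ to $\hat v$ at an extra cost of $O(\delta R(e))$.

The union of these walks is connected and contains $A$. Its weight is at most
$$(1+\varepsilon)\|T_A\|+O(\lambda\delta)\sum_eR(e)=(1+O(\varepsilon))\|T_A\|.$$
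Rescaling $\varepsilon$ by a constant completes the proof. ∎

**Scales.** Lemma 12 is proved in Section 4.2 for $d\ge3$ and in Section 4.3 for $d=2$. In both cases, we assign to every Steiner point $v$ of $T=T_A$ a dyadic number $R(v)$ with
$$\rho(v)\le R(v)\le2\rho(v)/\delta.$$
Terminals get $R(v)=0$. For an edge $e=uv$, let $R(e)$ be the least dyadic number that is at least $2\max\{R(u),R(v),\|e\|\}$.

For dyadic $r$ and $R$, let $V(r,R)$ be the set of Steiner points with $r\le\rho(v)<2r$ and $R(v)=R$. We will prove that, for a constant $c_1>0$,
$$R\cdot|V(r,R)|=O(\|T[c_1r,4R]\|).\tag{4}$$
For $R\le32r$ this follows from (2), so only $R\ge64r$ needs an argument.

Inequality (4) implies the bound on the sum in (ii). Indeed, $V(r,R)$ is empty unless $r\le R\le4r/\delta$. Each point of $T$ lies in $T[c_1r,4R]$ for only $O(\lambda^2)$ such pairs. Hence $\sum_vR(v)=O(\lambda^2)\|T\|$. Since Steiner points have degree three, the same bound holds for $\sum_eR(e)$.

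### 4.1 Boxes

The building block is a network with small additive error inside a box. Its edges of length about $2^j$ use a grid of spacing about $2^{j/2}$. The same square-root relation underlies Solomon's shallow-light trees [17] and the networks of Aldous and Kendall [1].

**Lemma 13.** *Let $0<\sigma\le w\le L$ and $\Lambda=\log_2(2L/\sigma)$. Let $Z=[0,L]\times[0,w]^{d-1}$ and $W=Z\cap\sigma\mathbb Z^d$. There is a graph on $W$ of weight $O(\Lambda L(w/\sigma)^{d-1})$ with the following property. For any $p,p'\in Z$, it contains a path of weight at most $\|pp'\|+O(\Lambda\sigma)$ whose ends are within $O(\sigma)$ of $p$ and $p'$. Moreover, $\|\mathrm{MST}(W)\|=O(L(w/\sigma)^{d-1})$.*

*Proof.* Scale so that $\sigma=1$. The last statement follows from $|W|=O(Lw^{d-1})$.

Put $h_j=2^{\lfloor j/2\rfloor}$. Let $W_{ij}$ consist of the points of $W$ whose $i$th coordinate is a multiple of $2^j$ and whose other coordinates are multiples of $h_j$. Note that $W_{i,j+1}\subseteq W_{ij}$. For each $i$, consider every $j\ge0$ such that $2^j$ is at most the $i$th side of $Z$. Join all pairs in $W_{ij}$ at distance at most $C2^j$, where $C$ is a large constant.

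For $i=1$, the edges at level $j$ have total weight
$$O\Big(L\,(1+w/h_j)^{d-1}\,(1+\min\{w,2^j\}/h_j)^{d-1}\Big).$$
This is $O(Lw^{d-1})$, both when $h_j\le w$ and when $h_j>w$. For $i\ge2$ we have $2^j\le w$. There are $O(Lw^{d-1}2^{-j}h_j^{1-d})$ vertices, each of degree $O((2^j/h_j)^{d-1})$, and each edge has length $O(2^j)$. The weight is again $O(Lw^{d-1})$. Summing over the levels gives the weight bound.

Let $p,p'\in Z$. Choose $i$ to maximize $|p_i'-p_i|$, and assume $p_i\le p_i'$. If $p_i'-p_i<8$, a single vertex near $p$ suffices. Otherwise define $J$ by $2^{J+3}\le p_i'-p_i<2^{J+4}$.

For $0\le j\le J$, let $a_j$ and $b_j$ be the points of $pp'$ whose $i$th coordinates are the multiples of $2^j$ in $(p_i+2^j,p_i+2^{j+1}]$ and in $[p_i'-2^{j+1},p_i'-2^j)$, respectively. The points $a_0,\dots,a_J,b_J,\dots,b_0$ occur in this order. The steps $a_ja_{j+1}$ and $b_{j+1}b_j$ have length $\Theta(2^j)$, and the middle step has length $\Theta(2^J)$.

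Round the other coordinates of $a_j$ and $b_j$ down to multiples of $h_j$. The rounded points lie in $W_{ij}$ and form a path in the graph. Apply (1) to each step. The quadratic term is $O(h_j^2/2^j)=O(1)$, and the linear terms telescope to $O(1)$. The path therefore has weight at most $\|pp'\|+O(\Lambda)$. ∎

### 4.2 Dimensions Three and Higher

*Proof of Lemma 12 for $d\ge3$.* Let $M=48/c$, with $c$ from Lemma 4. For a Steiner point $v$, let $R(v)$ be the least dyadic $R\ge\rho(v)$ such that
$$\rho(v)\le M\,\omega(v,R)\quad\text{or}\quad\rho(v)\le\delta R.$$

**Construction.** Call a dyadic cube $Q$ *active* if $Mw(Q)\ge\delta\ell(Q)$. For such a cube, fix a line that realizes $w(Q)$. Let $Z(Q)$ be a box along this line that contains all points of $3Q$ within distance $(M+1)w(Q)$ of the line. We take its length to be a large constant times $\ell(Q)$, and its other sides to be $2(M+1)w(Q)$.

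Apply Lemma 13 to $Z(Q)$ with $\sigma=\delta\ell(Q)$. We keep only the finitely many boxes used by the routes below. Let $X$ consist of $S$ and the grids of these boxes. The graph $G$ is the union of the box graphs, a $2$-spanner for $X$, and a Steiner $(1+\varepsilon)$-spanner for $S$, the last two from Lemma 5. Property (i) is immediate.

**Weight.** Since $d\ge3$ and $w(Q)=O(\ell(Q))$, the graph in $Z(Q)$ has weight
$$O\Big(\lambda\,\delta^{1-d}\,\ell(Q)\big(w(Q)/\ell(Q)\big)^{d-1}\Big)=O\big(\lambda\,\delta^{1-d}\,w(Q)^2/\ell(Q)\big).$$
The same expression bounds the cost of spanning its grid and attaching it to $\Gamma$. By Lemma 6, the box graphs and the $2$-spanner have total weight $O(\lambda\delta^{1-d})\|\Gamma\|$. The Steiner spanner has lightness $\tilde O(\varepsilon^{1-d})$, because $(d+1)/2\le d-1$.

**Routes.** Let $e=uv$ be an edge of $T$, and let $Q=Q(u,R(e))$. The cube $3Q$ contains $B(x,R(x))$ for both $x\in\{u,v\}$. So each endpoint $x$ has a nearest terminal in $3Q$, and
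$$\rho(x)\le\max\{Mw(Q),\delta\ell(Q)\}.$$
If $Q$ is active, both endpoints lie in $Z(Q)$, and Lemma 13 provides a route. Otherwise both are within $\delta R(e)$ of terminals, and the Steiner spanner provides a route.

**Counting Steiner points.** It remains to prove (4) for $R\ge64r$. Choose a maximal $(R/16)$-separated subset of $V(r,R)$, and let $z$ be one of its points. Put $w=2r/M=cr/24$. The scale $R/2$ was rejected in the definition of $R(z)$. Hence all terminals in $B(z,R/2)$ lie within distance $w$ of some line $L$.

Let $f(x)=\mathrm{dist}(x,L)$, and let $T_z$ be the part of $T\cap B(z,R/4)$ where $f\ge2w$. Then $T_z\subseteq T[w,R]$. The balls $B(z,R/4)$ have bounded overlap, and the balls $B(z,R/16)$ cover $V(r,R)$. So it suffices to show that
$$|V(r,R)\cap B(z,R/16)|=O(\|T_z\|/R).\tag{5}$$

We use a localized first variation of the length of $T$, as in Maxwell's formula [9]. Let $\psi=\Psi\circ f$, where $\Psi(t)=0$ for $t\le2w$ and
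$$\Psi'(t)=\min\{1,(t-2w)/(5r)\}\qquad\text{for }t\ge2w.$$
The function $\psi$ is convex, its gradient is Lipschitz, and $\|\nabla\psi\|\le1$. Let $\chi\colon\mathbb R^d\to[0,1]$ be $(8/R)$-Lipschitz, equal to $1$ on $B(z,R/8)$ and to $0$ outside $B(z,R/4)$.

The vector field $F=\chi\nabla\psi$ vanishes at every terminal. Orient the edges $xy$ of $T$ arbitrarily, with unit directions $u_{xy}$. The unit vectors at each Steiner point sum to zero, so
$$\sum_{xy}\langle F(y)-F(x),u_{xy}\rangle=0.$$
Denote derivatives with respect to arc length along the edges by primes. The identity says that $\int_T(\chi\psi')'=0$, and therefore
$$\int_T\chi\psi''=-\int_T\chi'\psi'\le\frac8R\,\|T_z\|.\tag{6}$$

The integrand on the left is nonnegative. We show that each $v\in V(r,R)\cap B(z,R/16)$ contributes a constant to it. The terminal nearest to $v$ lies in $B(z,R/2)$, so $f(v)\le3r$. The squared components along $L$ of the three unit vectors at $v$ sum to at most $3/2$. Hence one of them has a component of length at least $1/\sqrt2$ orthogonal to $L$.

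By Lemma 4, the corresponding edge has an initial part $I$ of length $cr$. On $I$ we have $\chi=1$ and $f\le4r$. The portion of $I$ with $f\le4w$ has length at most $8\sqrt2\,w\le cr/2$. On the rest of $I$, both $\Psi''(f)$ and $\Psi'(f)/f$ are at least $1/(10r)$. These are the eigenvalues of the Hessian of $\psi$ on $L^\perp$, so $\psi''\ge1/(20r)$ there.

Thus $\int_I\chi\psi''\ge c/40$. Each edge is used by at most two Steiner points, so (6) implies (5). ∎

### 4.3 The Plane

For $d=2$, the weight of a thin box is linear in $w(Q)$, and Lemma 6 does not control the sum. We use fewer boxes, and make their boundaries part of the input to the Steiner spanner.

*Proof of Lemma 12 for $d=2$.* Let $\kappa=\kappa_0/\lambda$ for a small constant $\kappa_0>0$. Let $R_0$ be the least dyadic number that is at least $\mathrm{diam}(S)$. For a Steiner point $v$, let $R(v)$ be the least dyadic $R\ge\rho(v)$ such that
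$$\omega(v,R)\ge\kappa R,\quad\text{or}\quad R=R_0,\quad\text{or}\quad\rho(v)\le\delta R.$$
Since $v$ lies in the convex hull of $S$, we have $R(v)\le R_0$.

**Construction.** Call a dyadic square $Q$ *active* if $w(Q)\ge\kappa\ell(Q)$, or if $\ell(Q)=R_0$ and $Q$ meets the convex hull of $S$. For each active $Q$, apply Lemma 13 to $3Q$ with $\sigma=\delta\ell(Q)$. The grid points on the boundary of $3Q$ are its *ports*. Again, keep only the squares used below.

Let $X$ consist of $S$ and all these grids. The graph $G$ is the union of the box graphs, a $2$-spanner for $X$, and a Steiner $(1+\varepsilon)$-spanner for the set consisting of $S$ and all ports.

**Weight.** By Lemma 6, the sides of the active squares sum to $O(\lambda^2)\|\Gamma\|$. So the box graphs and the $2$-spanner have total weight $O(\lambda^3/\delta)\|\Gamma\|$. The set $S$ and the ports have a spanning tree of weight $O(\lambda^2)\|\Gamma\|$. By Lemma 5, their Steiner spanner has weight $O(\lambda^2/\varepsilon)\|\Gamma\|$.

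**Routes.** For a vertex $x$ of $T$, let $Z(x)=3Q(x,R(x))$ if $x$ is a Steiner point and $Q(x,R(x))$ is active. Otherwise let $Z(x)=\{x\}$; in this case $\rho(x)\le\delta R(x)$.

Cut an edge $e=uv$ into at most three parts: the part in $Z(u)$, the remaining part in $Z(v)$, and the middle. A part in a square is replaced by a path from Lemma 13. If the middle part exists, each of its ends is within $O(\delta R(e))$ of a port or a terminal. We replace it by a path in the Steiner spanner. Consecutive paths end at points of $X$ at distance $O(\delta R(e))$, and we join them in the $2$-spanner. The result is a route at scale $R(e)$.

**Counting Steiner points.** Let $v\in V(r,R)$ with $R\ge64r$, and let $a$ be a terminal nearest to $v$. For each dyadic $t\in[4r,R/2]$, we have $\omega(v,t)<\kappa t$ and $t<\mathrm{diam}(S)$. Since $\Gamma$ is connected, it contains a point $b_t$ with $\|ab_t\|=t/2$. Both $a$ and $b_t$ lie in $B(v,t)$. Hence $\Gamma\cap B(v,t)$ is within $O(\kappa t)$ of the line $ab_t$.

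It follows that the lines for consecutive scales make an angle of $O(\kappa)$. There are $O(\lambda)$ scales, so all these lines make an angle of $O(\kappa_0)$ with the line $L=ab_{4r}$. For small $\kappa_0$ we obtain
$$\mathrm{dist}(y,L)\le\frac{\|yv\|+r}{10}\qquad\text{for all }y\in\Gamma\cap B(v,R/2).\tag{7}$$

A *zigzag* is a directed path in $T$ whose inner vertices are Steiner points, and which turns alternately left and right by $60^\circ$. Such paths are familiar from the wedge property of Gilbert and Pollak [9]. The three edge directions at $v$ and their negatives are spaced $60^\circ$ apart. For any two consecutive ones, a zigzag that uses only these two directions starts at $v$ and continues until it reaches a terminal.

Let $n$ be a unit normal of $L$ that points to a closed side containing $v$. Choose the two directions within $60^\circ$ of $n$. Let $y_s$ be the point of the resulting zigzag at arc length $s$ from $v$. Then $\mathrm{dist}(y_s,L)\ge s/2$. We claim that
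$$\rho(y_s)\ge s/4\qquad\text{for }r\le s\le R/4.\tag{8}$$
Indeed, a terminal at distance less than $s/4$ from $y_s$ would be farther than $s/4$ from $L$. By (7), its distance from $L$ would also be at most $(5s/4+s)/10<s/4$.

There is no terminal at distance less than $r$ from $v$. So by (8), the zigzag has length at least $R/4$. Charge $v$ to the part with $R/8\le s\le R/4$, which lies in $T[R/32,R]$.

It remains to bound the number of charges to a point $y$ in the interior of an edge. At most four maximal zigzags pass through $y$: there are two ways to direct the edge and two choices of the other direction. On one of them, let $v$ be the first vertex charged to $y$. Every other such vertex $v'$ lies between $v$ and $y$, and satisfies $\rho(v')<2r$. By (8), it is within arc length $8r$ of $v$. By Lemma 4, each of these vertices is followed by an edge of length at least $cr$. So there are $O(1)$ of them, which proves (4). ∎

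## 5 Conclusions

For every fixed $d\ge2$, the optimal lightness of a $(1+\varepsilon)$-banyan in $\mathbb R^d$ is $\varepsilon^{1-d}$, up to a power of $\log(1/\varepsilon)$. Preserving all Steiner minimal trees with the help of Steiner points is therefore cheaper, by a factor of about $1/\varepsilon$, than preserving all distances without them.

We have not determined the logarithmic factor. In particular, we do not know whether every planar point set has a banyan of lightness $O(\varepsilon^{-1})$. The optimal sparsity also remains open. Theorem 1 shows that its exponent is at least $d-1$, but our construction is designed for weight and does not match this bound.

## References

1. D. J. Aldous and W. S. Kendall. Short-length routes in low-cost networks via Poisson line patterns. *Adv. Appl. Probab.* 40, 2008.
2. Y. Bartal and L.-A. Gottlieb. Near-linear time approximation schemes for Steiner tree and forest in low-dimensional spaces. *STOC*, 2021. arXiv:1904.03611.
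3. S. Bhore and C. D. Tóth. On Euclidean Steiner $(1+\varepsilon)$-spanners. *STACS*, 2021. arXiv:2010.02908.
4. S. Bhore and C. D. Tóth. Light Euclidean Steiner spanners in the plane. *SoCG*, 2021. arXiv:2012.02216.
5. M. Brazil, C. J. Ras, and D. A. Thomas. Approximating minimum Steiner point trees in Minkowski planes. arXiv:1307.2987.
6. D. Cherkashin, P. Prozorov, and Y. Teplitskaya. Universal Ahlfors–David regularity of Steiner trees. arXiv:2602.11294, 2026.
7. G. Das, G. Narasimhan, and J. Salowe. A new way to weigh malnourished Euclidean graphs. *SODA*, 1995.
8. L. Few. The shortest path and the shortest road through $n$ points. *Mathematika* 2, 1955.
9. E. N. Gilbert and H. O. Pollak. Steiner minimal trees. *SIAM J. Appl. Math.* 16, 1968.
10. P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102, 1990.
11. S. Kisfaludi-Bak, S. Odak, S. Singh, and G. van Wordragen. Gap-ETH-tight algorithms for hyperbolic TSP and Steiner tree. arXiv:2603.09834, 2026.
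12. H. Le and S. Solomon. Truly optimal Euclidean spanners. *FOCS*, 2019.
13. H. Le and S. Solomon. A unified framework for light spanners. *STOC*, 2023. See also arXiv:2111.13748.
14. K. Okikiolu. Characterization of subsets of rectifiable curves in $\mathbb R^n$. *J. London Math. Soc.* 46, 1992.
15. E. Paolini, E. Stepanov, and Y. Teplitskaya. An example of an infinite Steiner tree connecting an uncountable set. *Adv. Calc. Var.* 8, 2015.
16. S. B. Rao and W. D. Smith. Approximating geometrical graphs via "spanners" and "banyans". *STOC*, 1998.
17. S. Solomon. Euclidean Steiner shallow-light trees. *J. Comput. Geom.* 6, 2015.
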